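# Witness Delaunay graphs: an optimal algorithm and new bounds on blocking sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the witness Delaunay graph of Aronov, Dulieu and Hurtado in optimal time $O(n\log n+k)$, where $k$ is the number of edges. We also improve both bounds on the number of witnesses needed to remove all edges. Some $n$-point sets in convex position need $(1+\varepsilon)n$ witnesses for an absolute $\varepsilon>0$, which disproves a conjecture of Aichholzer et al. In the other direction, $\frac{41}{28}n+O(1)$ witnesses suffice for every set in general position, improving the previous bound $\frac32n$.

## 1. Previous work and new results

A planar set is in *general position* if no three of its points are collinear and no four are cocircular. Let $P$ be a finite set of vertices and $W$ a finite set of witnesses; the two sets may overlap. The *witness Delaunay graph* $\mathrm{DG}^-(P,W)$ joins $p,q\in P$, written $p\sim q$, if some open disk with $p$ and $q$ on its boundary contains no witness. We say that $W$ *blocks* $P$ if this graph has no edges. Let $b(P)$ be the least size of a blocking set. Adding points to $P$ cannot decrease $b(P)$.

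To my knowledge, the best previous results are the following.

- **Computation.** Aronov, Dulieu and Hurtado [1, Theorem 1] compute $\mathrm{DG}^-(P,W)$ in time $O(n\log^2n+k\log n)$, where $n=\max(|P|,|W|)$. They note an $\Omega(n\log n+k)$ lower bound and leave the gap open.
- **Upper bounds for blocking.** For $|P|=n$, the paper [1] proves $b(P)\le 2n-2$. Aichholzer et al. [2] improved this to $3n/2$ in general position, and proved $5n/4$ in convex position.
- **Lower bounds for blocking.** Some sets need $n$ witnesses [1], and Biniaz [3] proved that all sets in general position do. It was conjectured in [2] that $b(P)=n$ in convex position. A lower bound of $5n/4-O(1)$ holds if witnesses are forbidden inside the convex hull [4]. Without that restriction, the authors of [4] report finding no set that needs more than $n$.
- **Squares.** For axis-parallel squares in place of disks, the worst case lies between $\frac54n-O(\sqrt n)$ and $2n-\Omega(\sqrt n)$ [1].

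We prove four results.

**Theorem 1.** If $P\cup W$ is in general position, then $\mathrm{DG}^-(P,W)$ can be computed deterministically in $O(n\log n+k)$ time on a real RAM.

**Theorem 2.** For all sufficiently large $n$ there is an $n$-point set $P$, in convex and general position, with $b(P)\ge(1+10^{-12})n$.

**Theorem 3.** Every $n$-point set $P$ in general position satisfies $b(P)\le\frac{41}{28}n+14$.

**Theorem 4.** There are $n$-point sets, with distinct $x$-coordinates and distinct $y$-coordinates, for which $\frac32n-O(\sqrt n)$ points are needed to stab the interiors of all axis-parallel squares having two points of the set on their boundary.

Theorem 1 closes the algorithmic gap in [1]. Theorem 2 disproves the conjecture of [2] by a linear margin; its constant is not optimized. Theorems 2–4 do not determine the exact extremal constants. The four proofs are independent.

## 2. The optimal algorithm

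As in [1], we view $\mathrm{DG}^-(P,W)$ as an intersection graph of Voronoi regions. The new step is to cut the Voronoi diagram of $W$ along a minimum spanning tree. This reduces the problem to at most 15 range queries per vertex.

We use the following result of Chan and Tsakalidis [5]. After $O(n\log n)$ deterministic preprocessing of $n$ points in $\mathbb R^3$, the $j$ points in a query halfspace can be reported in $O(\log n+j)$ time.

### 2.1 Passing to the sphere

If $|W|\le1$, the graph is complete. Otherwise, map the plane to the unit sphere $\mathbb S$ by inverse stereographic projection, and add the north pole to $W$. Now $|W|\ge3$.

We have $p\sim q$ if and only if some closed cap contains $p,q$ and has no witness in its interior. For the nontrivial direction, shrink such a cap until $p,q$ are on its boundary. It then corresponds to a disk or to a half-plane bounded by the line $pq$. In the second case, general position lets us replace the half-plane by a large disk.

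For $c\in\mathbb S$ and $p\in P$, put
$$D(c)=\{x\in\mathbb S:\langle c,x\rangle\ge\max_{w\in W}\langle c,w\rangle\},\qquad V_p=\{c\in\mathbb S:p\in D(c)\}.$$
Thus $D(c)$ is the largest cap centered at $c$ with no witness in its interior, and $V_p$ is the intersection of $\mathbb S$ with a convex cone. Let $\Gamma$ be the union of the edges of the spherical Voronoi diagram of $W$, and let $T_p=V_p\cap\Gamma$.

Define $\rho:\mathbb S\setminus W\to\Gamma$ by moving a point directly away from its nearest witness until it reaches $\Gamma$. This map is continuous and fixes $\Gamma$. By the triangle inequality, $D(c)\subseteq D(\rho(c))$. Hence
$$p\sim q\iff T_p\cap T_q\ne\varnothing. \tag{1}$$

Each $T_p$ is connected. If $p\in W$, it is the boundary of the cell of $p$. If $p\notin W$, then $V_p$ is connected and avoids $W$, and $T_p=\rho(V_p)$.

### 2.2 Cutting the diagram

Let $M$ be a minimum spanning tree of $W$ for Euclidean distance in $\mathbb R^3$. If $e=uv$ is an edge of $M$, no witness $x$ has both $|xu|,|xv|<|uv|$. In particular, $u$ and $v$ are not antipodal. Draw $e$ as the shorter great-circle arc, with midpoint $m_e$.

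Every point $x\ne u,v$ of the closed cap with diameter $e$ satisfies $|xu|,|xv|<|uv|$. So this cap contains no other witness, and it equals $D(m_e)$. It follows that $e$ meets $\Gamma$ only at $m_e$, where it crosses the interior of a Voronoi edge, and that $M$ is drawn without crossings.

The set $\Gamma\setminus\{m_e:e\in M\}$ equals $\rho(\mathbb S\setminus M)$, so it is connected. It has no cycle, because a cycle of $\Gamma$ separates two witnesses and must be crossed by $M$. Therefore cutting $\Gamma$ at every $m_e$, replacing that point by two leaves, gives a tree $\Gamma^*$. Root it at any vertex.

**Lemma 5.** For each $p\in P$, the set $F_p=\{e\in M:p\in D(m_e)\}$ has at most 14 elements.

*Proof.* At most 14 directions in $\mathbb R^3$ can make pairwise angles of at least $60^\circ$, since a cap of radius $30^\circ$ has more than $1/15$ of the area of the sphere.

If $p\in W$, then $F_p$ consists of the tree edges at $p$. Any two tree neighbors $z,z'$ of $p$ satisfy $|zz'|\ge|pz|,|pz'|$, so $\angle zpz'\ge60^\circ$.

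If $p\notin W$, delete $F_p$ from $M$. In each of the $|F_p|+1$ components choose a witness nearest to $p$. Let $z,z'$ be two chosen witnesses. Let $uv$ be the first deleted edge on the tree path from $z$ to $z'$, with $u$ in the component of $z$. Then
$$|pz|\le|pu|<|uv|\le|zz'|,$$
where the last inequality uses minimality of $M$. Symmetrically $|pz'|<|zz'|$, so $\angle zpz'>60^\circ$. ∎

The connected set $T_p$ is thus cut at no more than 14 points. In $\Gamma^*$ it becomes at most 15 closed subtrees, the *pieces* of $p$. The *top* of a piece is its point nearest the root along the tree. If two subtrees of a rooted tree intersect, one contains the top of the other. With (1), this gives:

**Corollary 6.** We have $p\sim q$ if and only if $q\in D(c)$ for the top $c$ of some piece of $p$, or $p\in D(c)$ for the top $c$ of some piece of $q$.

### 2.3 Finding the tops

Compute the convex hull of $W$, and from it $\Gamma$, $M$ and $\Gamma^*$. Subdivide edges if necessary so that each is shorter than a semicircle. Store a nearest witness with each node and edge of $\Gamma^*$, and store the $2^j$-th ancestors of each node. Build the halfspace reporting structure on $P$ and query it with all caps $D(m_e)$. This finds all the sets $F_p$, with total output at most $14|P|$. These steps take $O(n\log n)$ time.

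For $p\in W$, find the tops by walking around the cell of $p$. This costs $O(n)$ over all such $p$.

Now let $p\notin W$. We first find a starting point in each piece. If $F_p\neq\varnothing$, every piece contains a copy of some $m_e$ with $e\in F_p$, and we use all these copies. If $F_p=\varnothing$, there is one piece, and it contains $\rho(p)$. We find $\rho(p)$ in $O(\log n)$ time, using an extreme-vertex query on the hull [6] to get the nearest witness and then a binary search around its cell.

Next we show how to test in constant time whether a node belongs to the piece of a given starting point. Membership in $V_p$ is one inequality involving the stored witness, so it remains to distinguish the pieces.

For $e=uv\in F_p$, let $C_e$ be the great circle through $u$ and $v$. The set $V_p$ contains $m_e$ but neither $u$ nor $v$. It also omits $-m_e$, because a third witness $w$ has $\langle m_e,p-w\rangle>0$. Convexity gives $V_p\cap C_e\subset e$, and hence
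$$T_p\cap C_e=\{m_e\}. \tag{2}$$

Label each point of each piece by its side of $C_e$, for every $e\in F_p$. A copy of $m_e$ takes the side of $C_e$ containing its attached half-edge. By (2), the label is constant on each piece.

Different pieces have different labels. To see this, join the two copies of each $m_e$, $e\in F_p$, by a link. This connects all the pieces, and crossing the link for $e$ changes exactly coordinate $e$ of the label. A simple path between different pieces uses at least one link and uses no link twice. Comparing labels therefore gives the required test.

A piece meets the path from its starting point to the root in an initial segment. Using the test and the ancestor table, we find the edge on which this segment ends in $O(\log n)$ time. On that edge, membership in $V_p$ is a single linear inequality, so the top is found in constant time.

Finally, query $P$ with $D(c)$ for each of the at most $15|P|$ tops. By Corollary 6, ignoring each vertex in its own caps, these queries report exactly the edges, each at most 30 times. Radix sorting removes duplicates. The total time is $O(n\log n+k)$, which proves Theorem 1. ∎

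## 3. Convex sets that need more than $n$ witnesses

We use two parallel rows with very different spacings. Each gap between consecutive points needs its own witness. We show that these witnesses alone cannot also block the disks joining the two rows. Chains of tangent disks were used in [1], and a two-row configuration was used for exterior blocking in [4].

Set
$$S=400,\qquad R=25S=10^4,\qquad H=2R+S,\qquad L=2\cdot10^7R.$$
For a positive integer $\ell$, let
$$Q=\{(i,0):0\le i\le \ell L\}\cup\{(jS,H):0\le j\le \ell L/S\},$$
where $i,j$ are integers. Put $n=|Q|=\ell L(1+1/S)+2$. The two rows have $n-2$ gaps in total. Since $Q$ lies on the boundary of a rectangle, there are perturbations $Q^\nu\to Q$ in convex and general position.

**Proposition 7.** For all sufficiently large $\nu$, we have $b(Q^\nu)\ge n-2+\ell$.

Since $\ell/n\to1/(2.005\cdot10^{11})$, this implies Theorem 2. For intermediate values of $n$, add fewer than $2L$ points while keeping convex and general position.

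### 3.1 Passing to the limit

Suppose that, along a subsequence, $Q^\nu$ is blocked by $n-3+\ell$ labeled witnesses.

In each row of $Q^\nu$, take the disk with the first gap as diameter. For each later gap, take the disk through its two ends that is tangent to the preceding disk. These disks converge to the diametral disks of the gaps of $Q$, so their interiors are pairwise disjoint for large $\nu$. Choose one witness in each, and say that it is *owned* by that gap. The other $\ell-1$ witnesses are *spare*.

Pass to a subsequence on which ownership is fixed and each witness does one of the following.

- It tends to infinity. We discard it.
- It converges to a point outside $Q$. We call the limit an *ordinary* witness.
- It converges to $p\in Q$, and its direction from the corresponding point $p^\nu\in Q^\nu$ converges to a unit vector $u$. We call the limit an *arrow* with position $p$ and direction $u$. A witness equal to $p^\nu$ is assigned an arbitrary direction.

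An ordinary witness *hits* a closed disk if it lies in it. An arrow $(p,u)$ *hits* a closed disk with center $c$ if $p$ is on its boundary and $\langle u,c-p\rangle\ge0$. Each owned witness hits the diametral disk of its gap. Moreover:

> **(∗)** Every closed disk that meets $Q$ in exactly two points, both on its boundary, is hit by a witness.

Indeed, such a disk is a limit of disks through the two corresponding points of $Q^\nu$. Some fixed witness lies in infinitely many of these, and its limit hits the disk.

### 3.2 One row

Consider either row. Scale and reflect so that its points are $(i,0)$ and the other row lies above it. Let $r$ be the length $R$ in these units, so $r=25$ or $r=10^4$.

Gap $i$ is $[i,i+1]$. Its owned witness $w_i$ has position $(x_i,y_i)$, with $|y_i|\le\frac12$. The closed disk through its ends with center $(i+\frac12,t)$ is
$$D_i(t)=\{(x,y):(x-i)(x-i-1)+y^2\le2ty\}.$$
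Call gap $i$ *clean* if every $D_i(t)$ with $-8r\le t\le r$ is hit by a witness owned by this row.

Give $w_i$ a sign $\sigma_i$ and a threshold $\tau_i\in[0,\infty]$ as follows.

- If $w_i=(i+\xi,y_i)$ is ordinary, then $0<\xi<1$. Set $\sigma_i=\operatorname{sgn}y_i$ and $\tau_i=\dfrac{\xi(1-\xi)-y_i^2}{2|y_i|}$.
- If $w_i$ is an arrow with direction $u$, set $\sigma_i=\operatorname{sgn}u_y$ and $\tau_i=\dfrac{|u_x|}{2|u_y|}$.

When $\sigma_i=0$, take $\tau_i=\infty$. In both cases, $w_i$ misses $D_i(-\sigma_it)$ for $t>\tau_i$. Also, $\tau_i\ge r$ implies $|y_i|\le1/(8r)$. Put $\psi(t)=1/(1+2t)$.

**Lemma 8.** Let gap $i$ be clean. Suppose that $\tau_i<r$, or that $\sigma_i=1$ and $\tau_i<8r$. Then there is a gap $j$ with $\sigma_j=-\sigma_i$ such that, with $d=|i-j|$,
$$\psi(\tau_j)\ge\psi(\tau_i)+|y_j|,\qquad d(d-1)\le2\tau_i|y_j|. \tag{3}$$
If $w_j$ is an arrow, it is positioned at a common end of gaps $i$ and $j$.

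We call such a gap $j$ a *supporter* of $i$.

*Proof.* Since gap $i$ is clean, some fixed $w_j$ with $j\ne i$ hits $D_i(-\sigma_it)$ for a sequence $t\downarrow\tau_i$. It suffices to prove (3) with such a $t$ in place of $\tau_i$.

If $w_j$ is an arrow, it is at a common end of the two gaps, so $d=1$ and $y_j=0$. The hitting condition is $-|u_x|/2-\sigma_itu_y\ge0$. This gives $\sigma_j=-\sigma_i$ and $\tau_j\le t$, as required.

If $w_j$ is ordinary, write the distance from $x_j$ to $[i,i+1]$ as $\delta=d-1+\xi$, where $0<\xi<1$. The hitting condition is
$$\delta(\delta+1)+y_j^2\le-2\sigma_ity_j.$$
Thus $\sigma_j=-\sigma_i$ and $d(d-1)\le2t|y_j|$. It also gives
$$t\ge t':=\frac{\xi(1+\xi)+y_j^2}{2|y_j|}.$$
The formula for $\tau_j$ is unchanged by $\xi\mapsto1-\xi$. Hence $t'+\tau_j=\xi/|y_j|$ and $t'-\tau_j=|y_j|\bigl(1+(t'+\tau_j)^2\bigr)$. Therefore
$$\psi(\tau_j)-\psi(t)\ge\frac{2(t'-\tau_j)}{(1+2t')(1+2\tau_j)}\ge\frac{2(t'-\tau_j)}{(1+t'+\tau_j)^2}\ge\frac{t'-\tau_j}{1+(t'+\tau_j)^2}=|y_j|.\qquad∎$$

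Call gap $i$ *tall* if $\tau_i<r$ and $|y_i|>1/(250r)$. Every gap that is not tall has $|y_i|\le1/(8r)$.

**Lemma 9.** A run $J$ of consecutive clean gaps contains at most $502r+2$ tall gaps.

*Proof.* Start at any tall gap of $J$, and repeatedly move to a supporter for as long as the current gap is in $J$. By (3), thresholds do not increase, so Lemma 8 continues to apply.

The walk never repeats a gap. An ordinary supporter has $y_j\ne0$, so the threshold strictly decreases on arrival there. Thus no gap with an ordinary witness is repeated, and this includes the starting gap. A gap with an arrow can be entered from only one other gap, so it cannot be the first repeated gap either. The walk therefore leaves $J$.

Since $0\le\psi\le1$, the values $|y_j|$ over all arrivals sum to at most 1. So the walk arrives at no more than $250r$ tall gaps. A step to gap $j$ skips $d-1\le d(d-1)/2\le r|y_j|$ gaps, so at most $r$ gaps are skipped in total.

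Consequently, every tall gap of $J$ has at most $251r$ tall gaps of $J$ on one of its two sides. Apply this to a median tall gap. ∎

Let $h=1.04r$, which is $R+S$ in the units of the row. For $s$ in the span of the row, let $E(s,z)$ be the closed disk centered at $(s,z)$ and passing through a nearest point of the row. Call $s$ *free* if no witness owned by the row hits any $E(s,z)$ with $0<z\le h$.

**Lemma 10.** Suppose that nine consecutive gaps, and $r$ further gaps on each side of them, are clean and not tall. Then the nine gaps contain an interval of length $0.03$ consisting of free numbers.

*Proof.* Suppose $w_i$ hits $E(s,z)$ with $0<z\le h$. We give two intervals that contain $s$. Both depend only on $w_i$, and both contain the midpoint $\mu_i=i+\frac12$.

First, some row point is within horizontal distance $\frac12$ of $s$, so
$$|s-x_i|\le\sqrt{\tfrac14+2h|y_i|}. \tag{4}$$
This also holds for arrows. The right side is less than $r$, so we may ignore witnesses outside the gaps in the hypothesis.

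Second, an ordinary witness $(i+\xi,y_i)$ is at least as close to $(s,z)$ as both ends of its gap are. With $y_i^+=\max(y_i,0)$, this gives
$$\frac\xi2-\frac{hy_i^+}{\xi}\le s-i\le\frac{1+\xi}2+\frac{hy_i^+}{1-\xi}.$$
For an arrow at $(i,0)$, the hitting condition gives $-h/(2\tau_i)\le s-i\le\frac12$ if $\sigma_i=1$, and $0\le s-i\le\frac12$ otherwise. An arrow at $(i+1,0)$ is symmetric. In all cases the second interval has length at most
$$\tfrac12\quad\text{if }\sigma_i\le0,\qquad\qquad \tfrac12+\frac h{2\tau_i}\quad\text{if }\sigma_i=1. \tag{5}$$

Call gap $i$ *narrow* if $\sigma_i\le0$ or $\tau_i\ge8r$, and *wide* otherwise. Let $I_i$ be the shorter of the two intervals. For a narrow gap, (5) gives $|I_i|\le0.565$. For a wide gap, $|I_i|\le1.02$. This follows from (5) if $\tau_i\ge r$, and otherwise from (4) and $|y_i|\le1/(250r)$.

Each wide gap among the nine has a supporter $j$, which is narrow because $\sigma_j=-1$. By (3), $d(d-1)\le8r$, so $d\le r$ and gap $j$ is not tall. Then $|y_j|\le1/(8r)$, and (3) gives $d(d-1)<2$. Thus $d=1$.

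Hence any three consecutive gaps among the nine include a narrow one. So there are three successive narrow gaps $a<b<c$ among them, with $c-a\le6$.

The intervals $I_i$ with $i<a$ together cover at most $0.02$ of $[\mu_a,\mu_c]$, and the same holds for those with $i>c$. The part of $[\mu_a,\mu_c]$ outside all the $I_i$ therefore has length at least
$$(c-a)-3(0.565)-1.02(c-a-2)-0.04\ge0.185.$$
Since $\mu_i\in I_i$ for every $i$, this part has at most one component between any two consecutive midpoints. It thus has at most six components, and one of them is longer than $0.03$. ∎

### 3.3 Proof of Proposition 7

Return to the original units. There are at most $\ell-1$ spare witnesses, so one of the $\ell$ slabs $jL<x<(j+1)L$, $0\le j<\ell$, contains none.

In this slab, every gap at distance at least $9R$ from both sides is clean. Indeed, each disk in the definition of a clean gap has radius less than $9R$, so it misses the spare witnesses. It extends less than $2R+S/2=H-S/2$ toward the other row, so it misses that row and the witnesses owned by it. Now apply (∗).

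By Lemma 9, at most $502(10^4+25)+4<6\cdot10^6$ of these clean gaps are tall, counting both rows. The clean part of the slab contains more than $6\cdot10^6$ nonoverlapping subslabs of width $3R$, each made of whole gaps. Choose one with no tall gap in either row.

Apply Lemma 10 to nine top gaps in the middle third of this subslab. It gives an interval of abscissas of length $0.03S=12$ that is free for the top row. This interval contains nine consecutive bottom gaps. Applying Lemma 10 again gives an abscissa $s$ that is free for both rows, and we may take $s\notin\frac12\mathbb Z$.

Each row has a unique point whose abscissa is nearest to $s$. Let $d_0\le\frac12$ and $d_1\le S/2$ be the horizontal distances to these points in the bottom and top rows. The point $(s,z)$ with
$$z=\frac H2+\frac{d_1^2-d_0^2}{2H}$$
is equidistant from the two points, and both $z$ and $H-z$ lie in $(0,R+S]$.

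The disk centered at $(s,z)$ through these two points contains no other point of $Q$. No owned witness hits it, because $s$ is free for both rows. No spare witness hits it, because it lies in the slab. This contradicts (∗), and proves Proposition 7 and Theorem 2. ∎

## 4. Fewer than $3n/2$ witnesses suffice

The bound $3n/2$ in [2] uses the four color theorem and places two witnesses near each vertex outside an independent set. We obtain further savings on a second independent set.

Add three points to $P$, keeping general position, so that the convex hull is a triangle. It suffices to block the enlarged set. Let $G$ be its Delaunay triangulation, with $N=n+3$ vertices.

Let $v$ be an interior vertex of degree six, with neighbors $u_0,\dots,u_5$ in cyclic order and indices modulo 6. Call the pair $\pi_i=\{u_{i-1},u_{i+1}\}$ *good* if the three Voronoi edges dual to $vu_{i-1},vu_i,vu_{i+1}$ subtend a total angle of at most $180^\circ$ at $v$. For each $i$, at least one of $\pi_i,\pi_{i+3}$ is good.

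For an independent set $A$ and a vertex $v\notin A$, define the saving $s_A(v)$ as follows.

- It is 2 if $v$ has no neighbor in $A$.
- It is 1 if $v$ has exactly one neighbor in $A$, or if its neighbors in $A$ are exactly a good pair.
- It is 0 otherwise.

In particular, $s_A(v)\ge2-d_A(v)$, where $d_A(v)$ is the number of neighbors of $v$ in $A$.

**Lemma 11.** For disjoint independent sets $A,B$ of $G$, let $\Phi(A,B)=2|A|+\sum_{v\in B}s_A(v)$. Then $b(P)\le2N-\Phi(A,B)+9$.

*Proof.* For a point $c$ on a Voronoi edge, say that a witness *covers* $c$ if it lies in the open disk centered at $c$ whose boundary passes through the nearest sites. This is an open condition on $c$. Every disk through two sites contains such a disk, by shrinking. So it suffices to cover all Voronoi edges.

We use two kinds of witness. The midpoint of a Delaunay edge covers the whole closed dual edge. For a site $p$ and a unit vector $u$, the witness $p+\epsilon u$ covers a point $c$ on the boundary of the cell of $p$ exactly when $\langle u,c-p\rangle>\epsilon/2$. Taking $\epsilon$ small gives three facts.

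- One witness covers any compact part of the cell boundary lying in an open half-plane whose boundary passes through $p$.
- Two witnesses cover the boundary of a bounded cell, except for any prescribed nonempty open segment of it.
- Three witnesses cover the entire boundary of any cell.

Remove the three hull vertices from $A\cup B$, which lowers $\Phi$ by at most 6. Then remove from $B$ all vertices with saving 0. Call the vertices outside $A\cup B$ *guards*. Every Delaunay triangle has a guard.

Give each hull vertex three witnesses covering its cell boundary. For each $v\in B$ with exactly one neighbor $a\in A$, put a witness at the midpoint of $va$. For each $v\in B$ whose neighbors in $A$ form a good pair, call the union of the three Voronoi edges defining that pair a *reserved arc*.

For each interior guard $g$, we choose a short open segment inside an edge of its cell, as follows. If $g$ has a guard neighbor, use their common Voronoi edge. Otherwise take a triangle $gva$, necessarily with $v\in B$ and $a\in A$. There are two cases.

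- If $a$ is the only neighbor of $v$ in $A$, the midpoint witness covers the circumcenter of $gva$. Choose a nearby segment that it also covers.
- Otherwise the neighbors of $v$ in $A$ form a good pair $\pi_i$. The vertices $u_{i+2},u_{i+3},u_{i+4}$ are guards, and each has a guard neighbor. So $g=u_i$. Choose the segment on the edge dual to $gv$, which is part of a reserved arc.

Make these segments pairwise disjoint. Give each interior guard two witnesses covering its cell boundary outside its segment. A segment on an edge between two guards is then covered by the other guard.

All Voronoi vertices are now covered, and every uncovered point lies on a reserved arc. The uncovered part of a reserved arc is compact and omits the ends of the arc. It therefore lies in an open half-plane bounded by a line through the corresponding vertex $v$, and one more witness covers it.

We have used two witnesses per guard, $2-s_A(v)$ for each $v\in B$, and three more for the hull. ∎

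The next lemma identifies vertices across hexagonal faces before applying the four color theorem. A related device was used for fullerenes in [7].

**Lemma 12.** For every independent set $B$, the graph $G-B$ has a proper 4-coloring in which each interior vertex of degree six in $B$ has either a monochromatic good pair or three neighbors of one color.

*Proof.* Each such vertex leaves its own hexagonal face in $G-B$. We process these faces one at a time, drawing noncrossing curves, called links, between vertices of the face. Write $x\equiv y$ if $x$ and $y$ are connected by a possibly empty path of links. We maintain the invariant that the ends of each edge of $G-B$ are inequivalent.

Say that two vertices *conflict* if an edge of $G-B$ joins their classes. They are then connected by a path of edges and links with all its vertices in those two classes.

Consider an unprocessed face $u_0\dots u_5$. By planarity, two paths joining interleaved pairs of its vertices share a vertex.

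Suppose first that two opposite vertices are equivalent, say $u_0\equiv u_3$. If $u_1,u_5$ conflicted, their path would meet the link path from $u_0$ to $u_3$. This would give $u_0\equiv u_1$ or $u_0\equiv u_5$, contrary to the invariant. Similarly, $u_2,u_4$ do not conflict. One of these two pairs is good, and we link it.

Now suppose no opposite vertices are equivalent. Then $\pi_i$ and $\pi_{i+1}$ cannot both be conflicting pairs, since a common vertex of their paths would make two consecutive or two opposite vertices equivalent. If some good pair does not conflict, link it. Otherwise at least three of the six pairs conflict, so the conflicting pairs are exactly those with indices of one parity. The other three pairs are the pairs of an alternating triple of vertices. Join that triple by two links.

Each choice preserves the invariant. At the end, contract all links and 4-color the resulting loopless planar multigraph. ∎

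**Proof of Theorem 3.** Let $X=\sum_v\max(6-\deg v,0)$. Euler's formula gives $\sum_v(6-\deg v)=12$. Thus at most $X$ vertices have degree below six, and at most $X$ have degree above six. At least $N-2X-3$ interior vertices have degree six. We choose $(A,B)$ in two ways.

*First choice.* Four-color $G$, and sum $\Phi(A,B)$ over the 12 ordered pairs of distinct color classes. The terms $2|A|$ sum to $6N$. The savings of a vertex $v$ sum to at least $\max(6-\deg v,0)$. So some pair satisfies
$$\Phi\ge\frac N2+\frac X{12}. \tag{6}$$

*Second choice.* Give weight $\omega(v)=6-\deg v$ to vertices of degree at most five, weight 1 to interior vertices of degree six, and weight 0 to the rest. The total weight is at least $N-X-3$. By the four color theorem, there is an independent set $B$ of vertices of positive weight with $\omega(B)\ge(N-X-3)/4$.

Color $G-B$ by Lemma 12, and let $A$ range over the four color classes. For each $v\in B$ we have $\sum_As_A(v)\ge2+\omega(v)$, as the following cases show.

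- If $\deg v\le5$, the sum is at least $8-\deg v$.
- If $\deg v=6$ and one color appears on three neighbors, the other three colors contribute at least $6-3=3$.
- Otherwise, some color appears on exactly a good pair of neighbors. It contributes 1, and the other three colors contribute at least $6-4=2$.

Hence $\sum_A\Phi(A,B)\ge2N+\omega(B)$, and some $A$ satisfies
$$\Phi\ge\frac N2+\frac{N-X-3}{16}. \tag{7}$$

Averaging (6) and (7) with weights $\frac37$ and $\frac47$ shows that one choice has $\Phi\ge N/2+n/28$. By Lemma 11,
$$b(P)\le\frac32(n+3)-\frac n{28}+9<\frac{41}{28}n+14.\qquad∎$$

## 5. Squares

**Proof of Theorem 4.** Rotate the plane by $45^\circ$. The squares become $L_1$ balls, and the coordinate condition says that no two points lie on a line of slope $\pm1$. With $m=\lfloor\sqrt n\rfloor$, the grid
$$\{(i\sqrt2,\,j):0\le i,j<m\}$$
satisfies this condition because $\sqrt2$ is irrational. Add $n-m^2$ further points while preserving it.

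For each grid edge, take the open $L_1$ ball having that edge as a diagonal. Two such balls meet exactly when the $L_1$ distance between their centers is less than the sum of their radii.

The $m(m-1)$ balls on vertical edges have radius $\frac12$. Their centers are at distance at least 1 from each other, and at least $(1+\sqrt2)/2$ from the center of any ball on a horizontal edge. Each is therefore disjoint from all the other balls.

The $m(m-1)$ balls on horizontal edges have radius $\sqrt2/2$. Two of them meet only if they are in the same column and in consecutive rows, so no point lies in three of them.

Thus at least $\frac32m(m-1)=\frac32n-O(\sqrt n)$ stabbing points are needed. ∎
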